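\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newenvironment{pf}{\noindent\textbf{Proof}\quad}{\hfill$\square$\medskip}
\numberwithin{equation}{section}
\newcommand{\ra}{\rightarrow}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bdr}{\mathbb{B}_{\mathrm{dR}}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\het}{H^1_{\text{\'et}}}
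\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pa}{\partial}
\newcommand{\fl}{\mathscr{F}\ell}
\newcommand{\ma}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title{An explicit lift computing the Fontaine operator\\ on modular curves at infinite level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the Fontaine operator on the modular curve at infinite level is $\frac{1}{k!(k-1)!}$ times Pan's intertwining operator. The proportionality is due to Pan and the constant to Qiu. Using the $p$-adic periods of the universal elliptic curve and one logarithm, we write down a section of $\bdr^+/t^{k+1}$ from which the Fontaine operator can be read off. The same formula is valid at the cusps and over the whole flag variety, so no $q$-expansion principle or analytic continuation is needed.
\end{abstract}

\section{Introduction}

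Fix a prime $p$, an open compact subgroup $K^p\subset\GL_2(\A_f^p)$ and an integer $k\geq1$, and write $C$ for the completion of $\overline{\Q}_p$. Scholze \cite{Sch15} attached to $K^p$ a perfectoid modular curve $\X_{K^p}\sim\varprojlim_{K_p}\X_{K^pK_p}$ over $C$ and a period map
\[\pi_\HT:\X_{K^p}\ra\fl\cong\P^1.\]
Pan \cite{Pan22} showed that the sheaf $\O^\la_{K^p}$ of locally analytic sections of $\pi_{\HT*}\O_{\X_{K^p}}$ computes the locally analytic vectors in Emerton's completed cohomology \cite{Eme06} with coefficients in $C$. This sheaf carries a horizontal action of the diagonal Cartan algebra, and in \cite{Pan26a} he constructed two maps between its weight spaces,
\[I_{k-1},\,N_k:\ \O_{K^p}^{\la,(1-k,0)}\ra\O_{K^p}^{\la,(1,-k)}(k).\]
The intertwining operator $I_{k-1}$ differentiates $k$ times along the modular curve and $k$ times along $\fl$. The Fontaine operator $N_k$, modelled on \cite{Fon04}, records the unipotent part of the Galois action on lifts to $\bdr^+/t^{k+1}$. It detects which Galois representations of Hodge--Tate weights $0,k$ in completed cohomology are de Rham. Pan's theorem that the two maps are proportional is the central step in his proof that these representations are classical.

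There are several approaches to this theorem. The original one \cite[\S6]{Pan26a} is a detailed study of the de Rham period sheaves on $\X_{K^p}$. Jiang \cite{Jia26a} proved a version for Borel cohomology by showing that the Fontaine operator is a differential operator and then using equivariance; a related uniqueness argument for $k=1$ is sketched in \cite[\S4]{Pan26b}. Qiu \cite{Qiu26} found the constant by solving a recursion for the Casimir operator at the cusps. He then passed to cohomology by a $q$-expansion principle and analytic continuation. Most recently, Jiang \cite{Jia26b} deduced the theorem from a local model for the $B_{\mathrm{dR}}^+$-thickening of a Shimura variety, built from Vinberg semigroups and analytic stacks.

In this paper we prove the theorem, with its constant, by exhibiting one lift. Let $y$ be a $p$-adic period of an invariant differential, let $c$ be its derivative along the modular curve, and let $\delta$ be the Weil pairing. Put $u^-=\ma{0&0\\1&0}$ and $\ell=\log c-\frac12\log\delta$. To a local modular form $f$ of weight $1-k$ we attach a highest weight vector $v$, which is a Laurent polynomial in $y,c,\delta$. The vector $w=(u^-)^kv$ is again of highest weight, and equals $t^k\theta^k(f)\,\delta c^{-k-1}$, where $\theta^k$ is the theta operator. Let $x$ be the coordinate on $\fl$ and $\chi$ the cyclotomic character.

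\begin{prop}\label{introlift}
The element
\[F=(u^-)^k(\ell v)+\ell w\]
is a locally analytic section of $\bdr^+/t^{k+1}$ with the infinitesimal character used to define $N_k$. It lifts $(k-1)!\,fx^k(c/\delta)^{k-1}$, and an open subgroup of the Galois group acts on it by $\sigma F=F+\log\chi(\sigma)\,w$.
\end{prop}

Thus $N_k$ sends $fx^k(c/\delta)^{k-1}$ to $w/(k-1)!$, while $I_{k-1}$ sends it to $k!\,w$. These sections topologically generate $\O_{K^p}^{\la,(1-k,0)}$ under $\gl_2$, and the theorem follows.

To state the result at the cusps, take a cusp of $\X_{K^p\GL_2(\Z_p)}$ with Tate curve $T(q^e)$, $p\nmid e$, and let $\D_\infty$ be the perfectoid open disc $|q|<1$. By \cite[Theorem 1.1]{Heu22}, in the conventions of \cite{Qiu26}, the preimage in $\X_{K^p}$ of the disc of Tate curves is
\[\D_{\Gamma(p^\infty)}=\Z_p\backslash(\underline{\GL_2(\Z_p)}\times\D_\infty),\qquad m\cdot(\gamma,q^{1/p^n})=(\ma{1&m\\0&1}\gamma,\zeta_{p^n}^{m/e}q^{1/p^n}).\]
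At $\gamma=\ma{a&b\\c&d}$ the level structure sends $q^{e/p^\infty}$ to $(a,b)$ and $\zeta_{p^\infty}$ to $(c,d)$, and $x=d/c$. Put $\O_\infty=\pi_{\HT*}\O_{\D_{\Gamma(p^\infty)}}$, a sheaf on $\P^1(\Q_p)$. On $\O_\infty^{\la,(1-k,0)}$, the operator $N_k$ is defined as before, and $I_{k-1}$ is the $\GL_2(\Z_p)$-equivariant map given for $c\neq0$ by
\begin{equation}\label{Icusp}
I_{k-1}=t^k\,\frac{(ad-bc)^k}{e^kc^{2k}}\,(a\pa_b+c\pa_d)^k(q\pa_q)^k.
\end{equation}
Here $t^k$ is the basis of the Tate twist. We normalize the global operator $I_{k-1}$ compatibly with \eqref{Icusp}.

\begin{thm}\label{introcusp}
On $\O_\infty^{\la,(1-k,0)}$ we have $N_k=\frac{1}{k!(k-1)!}I_{k-1}$.
\end{thm}

\begin{thm}\label{introcoh}
The same identity holds on the sheaf $\O_{K^p}^{\la,(1-k,0)}$. Hence the induced maps
\[N_k^1,\,I_{k-1}^1:\ H^1(\fl,\O_{K^p}^{\la,(1-k,0)})\ra H^1(\fl,\O_{K^p}^{\la,(1,-k)})(k)\]
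satisfy $N_k^1=\frac{1}{k!(k-1)!}I^1_{k-1}$.
\end{thm}

Since $k!(k-1)!=k((k-1)!)^2$, these contain Theorems 1.3 and 1.4 of \cite{Qiu26}. Besides the constructions of the two operators, which are needed for the statements, we use the de Rham comparison for the universal elliptic curve and the power series expansion of locally analytic sections. From \cite{Qiu26} we take only the definitions at the cusps.

\begin{remark}
Our contribution is the formula for $F$ and the proof it gives. The use of $\O\bdr^+$ goes back to \cite{Pan26a}, and the explicit calculation with the Casimir operator is inspired by \cite{Qiu26}. The closest earlier work is \cite{Jia26b}, where the period matrix is the map to the Vinberg semigroup. We use its entries, but we do not need a local model. The polynomial part of $v$ is the classical Eichler--Shimura (or BGG) lift of $f$, and the formula for $(u^-)^kv$ is a form of Bol's identity \cite{Bol49}. The shape of $F$ imitates the logarithmic solution, in Frobenius' method, of a differential equation whose exponents differ by an integer.
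\end{remark}

\section{Preliminaries}

This section fixes local coordinates and recalls the definitions of the two operators. Write $G=\GL_2(\Z_p)$ and $t=\log[(\zeta_{p^n})_n]$. In the enveloping algebra of $\gl_2$ put
\[Z=\ma{1&0\\0&1},\quad h=\ma{1&0\\0&-1},\quad u^+=\ma{0&1\\0&0},\quad u^-=\ma{0&0\\1&0},\quad \Omega=\tfrac12h^2+h+2u^-u^+.\]
Let $\tilde\chi_k$ be the infinitesimal character $Z\mapsto1-k$, $\Omega\mapsto\frac12(k^2-1)$.

Levels $K^pK_p$ are taken small enough to carry a universal generalized elliptic curve. Let $D$ be the canonical extension of its first de Rham cohomology, with logarithmic connection $\nabla$, cup product $\langle\,,\rangle$ and Hodge bundle $\Fil^1D$. On $\X_{K^p}$ the local system $\het$ has a tautological basis $v_1,v_2$, on which $G$ acts by the standard representation. Its images $e_1,e_2$ under the Hodge--Tate map generate the Hodge bundle, and $x=e_2/e_1$.

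\begin{defn}
A chart consists of an open subgroup $K_p\subset G$, a finite extension $K$ of $\Q_p$, an affinoid open $V\subset\X_{K^pK_p}$ and a generator $\omega$ of the Hodge bundle on $V$, with $V$ and $\omega$ defined over $K$. We require that the preimage $V_\infty\subset\X_{K^p}$ is affinoid perfectoid, that $|x|\leq1$ on it, and that $(e_1/\omega)^{p-1}-1$ is topologically nilpotent.
\end{defn}

Fix a chart. Let $R$ be the union over all finite levels of the rings of functions, defined over $K$, on the preimages of $V$. The group $K_p$ acts smoothly on $R$, and $\Gal_K$ acts trivially. The Kodaira--Spencer isomorphism turns $\omega^2$ into a generator of the logarithmic differentials; we normalize it by $\omega_{\mathrm{can}}^2\mapsto\mathrm{d}q/q$ on $T(q)$. Let $\pa$ be the dual derivation of $R$ and put $\eta=\nabla_\pa\omega$. Then $\langle\omega,\eta\rangle=\pm1$, and differentiating this gives
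\[\nabla_\pa\eta=Q\omega\qquad\text{for some }Q\in R.\]
For $\omega=\omega_{\mathrm{can}}$ on the Tate curve, $Q=0$ \cite[Appendix 1]{Kat73}.

For $f\in R$ set $f_{-1}=0$, $f_0=f$, $f_{j+1}=\pa f_j-j(k-j)Qf_{j-1}$, and
\[\Phi_f(Y,Y')=\sum_{j=0}^{k-1}\frac{(-1)^j}{j!}f_j\,Y^j\,Y'^{\,k-1-j},\qquad \theta^k(f)=f_k.\]
Suppose that $\pa y=y'$ and $\pa y'=Qy$ in some differential $R$-algebra. For $j<k-1$, the coefficient of $y^jy'^{\,k-1-j}$ in $\pa\Phi_f(y,y')$ is $\frac{(-1)^j}{j!}(\pa f_j-j(k-j)Qf_{j-1}-f_{j+1})=0$. For $j=k-1$ the term $f_{j+1}$ is absent, so
\begin{equation}\label{bgg}
\pa\,\Phi_f(y,y')=\frac{(-1)^{k-1}}{(k-1)!}\,\theta^k(f)\,y^{k-1}.
\end{equation}
In particular $\Phi_f(\omega,\eta)\in\mathrm{Sym}^{k-1}D$ is the lift of $f\eta^{k-1}$ whose derivative lies in $\Fil^{k-1}$. This identifies $f\omega^{1-k}\mapsto\theta^k(f)\omega^{k+1}$ with the usual theta operator, normalized to be $(q\pa_q)^k$ on $T(q)$.

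We now introduce the periods. As in \cite{Pan22,Pan26a}, we view $V_\infty$ as an object of the pro-Kummer \'etale site of the $K$-model of $V$. Let $\O\bdr^+\subset\O\bdr$ be the logarithmic structural period sheaves. We use two standard facts, proved in \cite[Proposition 6.10, Theorem 8.8]{Sch13} and extended over the cusps in \cite{DLLZ23}; for modular curves see \cite[\S4.1]{Pan22} and \cite{RC23}.
\begin{enumerate}[(a)]
\item Locally $\O\bdr^+=\bdr^+[[X]]$, with $\Fil^m=(t,X)^m$ and with $\pa$ a unit multiple of $\pa_X$. The horizontal sections of $\Fil^0\O\bdr$ are $\bdr^+$.
\item There is an isomorphism $\het\otimes\O\bdr\cong D\otimes\O\bdr$ that respects connections, filtrations and cup products. Its graded pieces give the Hodge--Tate sequence.
\end{enumerate}
Put $P_m=(\O\bdr^+/\Fil^m)(V_\infty)$ and $P=\varprojlim P_m$. This is an $R$-algebra with an action of $K_p\times\Gal_K$ commuting with $\pa$, and $P_1=\O(V_\infty)$. Define
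\[y_i=t\langle\omega,v_i\rangle,\qquad c=\pa y_1,\qquad d=\pa y_2.\]

\begin{lem}\label{periods}
These elements lie in $P$ and have the following properties.
\begin{enumerate}[(1)]
\item We have $y_i\in\Fil^1P$ and $\pa^2y_i=Qy_i$.
\item For $g\in K_p$ and $\sigma\in\Gal_K$ we have $g\cdot(y_1,y_2)=(y_1,y_2)g$ and $\sigma y_i=\chi(\sigma)y_i$.
\item We have $y_1d-y_2c=t\delta$, where $\delta$ is a continuous $\Z_p^\times$-valued function with $\pa\delta=0$, $g\delta=\det(g)\delta$ and $\sigma\delta=\chi(\sigma)\delta$.
\item Modulo $\Fil^1$ we have $(c,d)=\pm(e_1/\omega,e_2/\omega)$. Thus $c$ is a unit and $d/c$ lifts $x$.
\item We have $P_m=\bigoplus_{j<m}y_1^j\cdot\bdr^+(V_\infty)/t^{m-j}$. In particular the kernel of $\pa:P_{k+1}\ra P_k$ is $\bdr^+(V_\infty)/t^{k+1}$.
\end{enumerate}
\end{lem}
\begin{pf}
The $v_i$ are horizontal, lie in $\Fil^0$ and are fixed by $\Gal_K$. Hence (b) gives $\pa y_i=t\langle\eta,v_i\rangle$ together with (1) and (2), at first in $\Fil^0\O\bdr$. The equation $\pa^2y=Qy$ locally has a fundamental matrix over $\bdr^+[[X]]$, so (a) shows that $y_i$ and $\pa y_i$ lie in $\O\bdr^+$. Next, $y_1d-y_2c=t^2\langle\omega,\eta\rangle\langle v_1,v_2\rangle$. This gives (3), with $\delta$ equal up to sign to the Weil pairing of $v_1,v_2$. The Hodge--Tate map sends $v_i$ to $\omega$ times the reduction of $\pm t\langle\eta,v_i\rangle$, which is (4). Finally, $y_1\in(t,X)$ and $\pa y_1$ is a unit, so $y_1$ can replace $X$ in (a). As $y_1$ is defined on all of $V_\infty$, so is the decomposition in (5). In this decomposition $\pa=c\,\pa_{y_1}$.
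\end{pf}

By (5), $P_m$ is a Banach algebra, finite over $\bdr^+(V_\infty)/t^m$ and containing it as a closed subalgebra. The derivation $\pa$ and the elements of $K_p\times\Gal_K$ are linear or semilinear over this subalgebra, so they are continuous. We also write $x$ for $d/c\in P$, and $c,d$ for their images in $\O(V_\infty)$. A common change of sign of $y_1,y_2$ affects none of the identities below.

The following is \cite[Theorem 4.3.9, Lemma 5.1.2]{Pan22}, written in our coordinates.

\begin{thm}\label{series}
Let $U$ be a rational subset of $\{|x|\leq1\}\subset\fl$, and suppose that $V_\infty=\pi_\HT^{-1}(U)$ is a chart. Every element of $\O_{K^p}^{\la,(1-k,0)}(U)$ has the form
\[(c/\delta)^{k-1}\sum_{j\geq0}s_j(x-x_0)^j,\]
where $x_0$ and the $s_j$ are functions at one finite level, and the series converges in the space of $\Gamma(p^n)$-analytic vectors for some $n$.
\end{thm}

Pan's operator $I_{k-1}$ \cite[\S4]{Pan26a} is the composite of the continuous extensions of $\theta^k$ and $\pa_x^k$, followed by the Kodaira--Spencer identification of the target. It is $C$-linear, continuous and $G$-equivariant, and on a chart as in Theorem \ref{series} it is given by
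\begin{equation}\label{I}
I_{k-1}\big(fx^n(c/\delta)^{k-1}\big)=t^k\,\theta^k(f)\,\pa_x^k(x^n)\,\delta c^{-k-1}\qquad(f\in R,\ n\geq0).
\end{equation}
Other conventions change $I_{k-1}$ by a nonzero rational factor. We check in the proof of Theorem \ref{cusp} that \eqref{I} is the normalization \eqref{Icusp}.

Lastly we recall $N_k$ from \cite[\S6.1, 6.2.4]{Pan26a} and \cite[\S3]{Qiu26}. Let $\O^\la$ be $\O^\la_{K^p}$ or $\O^\la_\infty$, and let $W$ be the space of locally analytic sections of $\bdr^+/t^{k+1}$ over $U$ with infinitesimal character $\tilde\chi_k$. Let $K_\infty/K$ be the cyclotomic $\Z_p$-extension, with $K$ sufficiently large. The Sen operator $\Theta=\lim_{\sigma\to1}(\sigma-1)/\log\chi(\sigma)$ acts on the $\Gal_{K_\infty}$-fixed, $\Gal_K$-analytic vectors of $W$. If $F$ is in its generalized kernel, then $F\bmod t$ lies in $\O^{\la,(1-k,0)}(U)$ and $\Theta F$ lies in $t^k\O^{\la,(1,-k)}(U)$. The operator $N_k$ is the continuous $C$-linear extension of $(F\bmod t)\mapsto\Theta F$. It commutes with $G$ and $\gl_2$, since these commute with the Galois action. We only need the following special case of the definition: for $F,w\in W$,
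\begin{equation}\label{N}
\sigma w=w\ \text{ and }\ \sigma F=F+\log\chi(\sigma)\,w\ \text{ for all }\sigma\in\Gal_K\quad\Longrightarrow\quad N_k(F\bmod t)=w.
\end{equation}

\section{Explicit computations at infinite level}

Fix a chart and $f\in R$, and write $y=y_1$. The kernel of $P_m\ra P_1$ is nilpotent, so $c^{p-1}-1$ and $px$ are topologically nilpotent in each $P_m$. Hence $\log c=\frac{1}{p-1}\log c^{p-1}$ converges in $P$. Put
\[\ell=\log c-\tfrac12\log\delta.\]
For $g=(g_{ij})\in K_p\cap\Gamma(p^2)$ we have $gc=c(g_{11}+g_{21}x)$ and
\[g\ell=\ell+\log(g_{11}+g_{21}x)-\tfrac12\log\det g.\]
Thus $c^{-1}$ and $\ell$ are analytic vectors in each $P_m$, as are $y_1,y_2,c,d,\delta^{\pm1}$ and the elements of $R$. On the algebra that they generate, $\gl_2$ acts by $R$-linear derivations which commute with $\pa$ and $\Gal_K$ and preserve the filtration. The pairs $(y_1,y_2)$ and $(c,d)$ span standard representations, and
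\begin{equation}\label{ell}
u^+\ell=0,\qquad h\ell=1,\qquad Z\ell=0,\qquad\pa\ell=Qy/c,\qquad\sigma\ell=\ell+\tfrac12\log\chi(\sigma).
\end{equation}
Define
\[v=\delta^{1-k}\Big(\Phi_f(y,c)+\frac{(-1)^k}{k!}\,\theta^k(f)\,\frac{y^k}{c}\Big),\qquad w=t^k\,\theta^k(f)\,\delta c^{-k-1}.\]
Both vectors are fixed by $\Gal_K$ and killed by $u^+$, and $Z$ acts on both by $1-k$. Their $h$-weights are $k-1$ and $-k-1$.

\begin{lem}\label{bol}
We have $\pa v\in\Fil^kP$ and $(u^-)^kv=w$.
\end{lem}
\begin{pf}
By \eqref{bgg} the terms in $y^{k-1}$ cancel in $\pa v$, leaving $\frac{(-1)^k}{k!}\delta^{1-k}y^k\,\pa(\theta^k(f)/c)$. This proves the first assertion.

The derivation $u^-$ sends $y\mapsto y_2\mapsto0$ and $c\mapsto d\mapsto0$, and it kills $\delta$. Therefore
\begin{equation}\label{kill}
(u^-)^k\text{ kills every polynomial of degree $k-1$ in $y$ and $c$},
\end{equation}
and in particular $\Phi_f(y,c)$. To compute $(u^-)^k(y^k/c)$ we may treat $y,y_2,c,d$ as indeterminates. It is the $k$-th derivative at $\lambda=0$ of
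\[\frac{(y+\lambda y_2)^k}{c+\lambda d}=(\text{polynomial of degree}<k\text{ in }\lambda)+\frac{(yd-y_2c)^k}{d^k(c+\lambda d)},\]
which is $(-1)^kk!\,(yd-y_2c)^k/c^{k+1}$. Now substitute $yd-y_2c=t\delta$.
\end{pf}

The next statement is the precise form of Proposition \ref{introlift}.

\begin{prop}\label{lift}
Let $F=(u^-)^k(\ell v)+\ell w$.
\begin{enumerate}[(1)]
\item Modulo $\Fil^{k+1}$, both $F$ and $w$ are locally analytic vectors of $\bdr^+(V_\infty)/t^{k+1}$.
\item Both $F$ and $w$ have infinitesimal character $\tilde\chi_k$.
\item For $\sigma\in\Gal_K$ we have $\sigma F=F+\log\chi(\sigma)\,w$.
\item Modulo $\Fil^1$ we have $F\equiv(k-1)!\,fx^k(c/\delta)^{k-1}$.
\end{enumerate}
\end{prop}
\begin{pf}
(1) By Lemma \ref{periods}(5) we must show that $\pa F$ and $\pa w$ lie in $\Fil^k$. The elements $w$ and $\ell w$ are multiples of $t^k$, and so are their derivatives. Since $\pa v$ and $y^k$ lie in $\Fil^k$,
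\[\pa(\ell v)\equiv\frac{Qy}{c}\,v\equiv Q\,\delta^{1-k}\sum_{j=0}^{k-2}\frac{(-1)^j}{j!}f_j\,y^{j+1}c^{k-2-j}\pmod{\Fil^k}.\]
By \eqref{kill}, $(u^-)^k$ kills the right-hand side.

(2) The assertion about $Z$ follows from $Z\ell=0$. Put $\Omega'=\Omega-\frac12(k^2-1)$. Suppose that $u^+z=0$ and $hz=\mu z$ with $\mu=-1\pm k$. Then $\frac12\mu^2+\mu=\frac12(k^2-1)$, so $\Omega'z=0$. By \eqref{ell} we have $u^+(\ell z)=0$ and $h(\ell z)=\mu\ell z+z$, whence
\[\Omega'(\ell z)=(\mu+1)z=\pm kz.\]
Apply this to $z=v$ and $z=w$. As $\Omega'$ is central, $\Omega'F=k(u^-)^kv-kw=0$.

(3) By \eqref{ell}, $\sigma F-F=\frac12\log\chi(\sigma)\big((u^-)^kv+w\big)=\log\chi(\sigma)\,w$.

(4) Modulo $\Fil^1$ we have $w\equiv0$ and $v\equiv f(c/\delta)^{k-1}$. By \eqref{kill}, the term $\log\delta$ in $\ell$ contributes nothing. On functions of $c$ the operator $(u^-)^k$ is $d^k\pa_c^k$, and $\pa_c^k(c^{k-1}\log c)=(k-1)!/c$. Hence $F\equiv(k-1)!\,f\delta^{1-k}d^k/c$.
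\end{pf}

The formula for $F$ commutes with restriction. Moreover $F$ is $\Gamma(p^n)$-analytic whenever $n\geq2$ and $\Gamma(p^n)\subset K_p$ fixes $f$. So Proposition \ref{lift} also holds on an increasing union of charts with common $K_p$, $K$ and $\omega$. In that case $R$ denotes the finite-level functions over $K$ on the union.

\begin{prop}\label{formula}
Suppose that the preimage of $U$ in $\X_{K^p}$ is a chart, or that its preimage in $\D_{\Gamma(p^\infty)}$ is an increasing union of charts as above. Then for $f\in R$ and $n\geq0$,
\[N_k\big(fx^n(c/\delta)^{k-1}\big)=\frac{1}{k!(k-1)!}\,t^k\,\theta^k(f)\,\pa_x^k(x^n)\,\delta c^{-k-1}.\]
\end{prop}
\begin{pf}
For $n=k$ this is Proposition \ref{lift} combined with \eqref{N}. Put $\phi_n=fx^n(c/\delta)^{k-1}$. From $u^+x=1$, $u^-x=-x^2$, $u^+c=0$ and $u^-c=xc$ we get
\[u^+\phi_n=n\,\phi_{n-1},\qquad u^-\phi_n=(k-1-n)\,\phi_{n+1},\]
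and the right-hand sides in the proposition satisfy the same relations. Since $N_k$ commutes with $u^\pm$, the first relation carries the formula from $n=k$ down to $n=0$, and the second carries it up to every $n>k$.
\end{pf}

We can now prove Theorem \ref{introcusp}.

\begin{thm}\label{cusp}
The maps $N_k$ and $\frac{1}{k!(k-1)!}I_{k-1}$ from $\O_\infty^{\la,(1-k,0)}$ to $\O_\infty^{\la,(1,-k)}(k)$ are equal.
\end{thm}
\begin{pf}
By $G$-equivariance we may work over a compact open subset $U$ of $\{|x|\leq1\}\subset\P^1(\Q_p)$. Take $\omega=\omega_{\mathrm{can}}$, so that $\pa=\frac1eq\pa_q$, $Q=0$ and $\theta^k=\pa^k$. Put $X=\log(q^e/[q^\flat]^e)$, where $q^\flat=(q^{1/p^n})_n$; then $\pa X=1$. Up to a common sign, the periods of $\omega_{\mathrm{can}}$ along $q^{e/p^\infty}$ and $\zeta_{p^\infty}$ are $-X$ and $t$. On these two generators of the Tate module, $v_1$ takes the values $a,c$ and $v_2$ takes the values $b,d$, where $\gamma=\ma{a&b\\c&d}$. Hence, again up to a common sign,
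\[y_1=cX+ta,\qquad y_2=dX+tb.\]
So the elements $c,d,\delta$ of Lemma \ref{periods} are the functions $c,d,ad-bc$ of $\gamma$. The operator $a\pa_b+c\pa_d$ kills $c$ and $\delta$ and sends $x$ to $1$. Therefore \eqref{Icusp} agrees with \eqref{I}.

Over $U$ we have $c\in\Z_p^\times$, so each $\Z_p$-orbit meets the locus $a=0$ exactly once. The preimage of $U$ is thus the product of $\D_\infty$ with a profinite set, and it is the increasing union of the charts $|q|\leq r$ for $r\in p^{\Q}$, $r<1$. By Proposition \ref{formula} and continuity, it remains to see that the sections $fx^n(c/\delta)^{k-1}$ span a dense subspace of $\O_\infty^{\la,(1-k,0)}(U)$.

Let $\phi$ lie in this space, and view $\psi=(\delta/c)^{k-1}\phi$ as a locally analytic function of $\gamma$ with values in $\O(\D_\infty)$. It has horizontal weight $(0,0)$. This means that it is killed by left translation by the upper triangular Lie algebra, that is, by
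\[c\pa_a+d\pa_b,\qquad a\pa_a+b\pa_b,\qquad c\pa_c+d\pa_d.\]
These fields span the tangent spaces to the fibres of $x$. So for large $n$ we have $\psi=\sum_js_j(x-x(\gamma))^j$ on each coset $\gamma\Gamma(p^n)$, with $s_j\in\O(\D_\infty)$. The subgroup $p^n\Z_p\subset\Z_p$ preserves the coset and fixes $x$ and $\psi$. It therefore fixes each $s_j$, which is then a power series in $q^{1/p^n}$, that is, a function at level $\Gamma(p^n)$. Such functions are limits of $C$-linear combinations of elements of $R$, and the density follows.
\end{pf}

\section{Applications to completed cohomology}

By \cite[Theorem 4.4.6]{Pan22}, $H^1(\fl,\O^\la_{K^p})$ is the space of locally analytic vectors in completed cohomology with coefficients in $C$. Let $N_k^1$ and $I_{k-1}^1$ be the maps on $H^1$ induced by $N_k$ and $I_{k-1}$. By \cite[Corollary 6.2.15]{Pan26a}, $N_k^1$ is also the Fontaine operator of the cohomology of the locally analytic $\tilde\chi_k$-part of $\pi_{\HT*}\bdr^+/t^{k+1}$. We finish by proving Theorem \ref{introcoh}.

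\begin{thm}\label{coh}
The morphisms of sheaves $N_k$ and $\frac{1}{k!(k-1)!}I_{k-1}$ from $\O_{K^p}^{\la,(1-k,0)}$ to $\O_{K^p}^{\la,(1,-k)}(k)$ are equal. In particular $N_k^1=\frac{1}{k!(k-1)!}I_{k-1}^1$.
\end{thm}
\begin{pf}
The rational subsets of $\{|x|\leq1\}$ and $\{|x|\geq1\}$ form a basis of $\fl$, and $\ma{0&1\\1&0}$ exchanges the two discs. So it suffices to compare the maps on a rational subset $U$ of the first disc. By \cite[Theorem III.1.2]{Sch15} (see also \cite[\S4.1]{Pan22}), $V_\infty=\pi_\HT^{-1}(U)$ is affinoid perfectoid, it is the preimage of an affinoid $V$ at finite level, and the finite-level functions are dense in $\O(V_\infty)$. We can therefore approximate the generator $e_1$ by a finite-level section $\omega$ with $|e_1/\omega-1|\leq|p|$, and arrange that $V$ and $\omega$ are defined over a finite extension $K$ of $\Q_p$. This makes $V_\infty$ a chart.

By \eqref{I} and Proposition \ref{formula}, the two maps agree on $fx^n(c/\delta)^{k-1}$ for all $f\in R$ and $n\geq0$. By Theorem \ref{series}, these sections span a dense $C$-subspace of $\O_{K^p}^{\la,(1-k,0)}(U)$. Both maps are continuous, so they are equal.
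\end{pf}

\begin{remark}
Let $\rho$ be an absolutely irreducible two-dimensional Galois representation that is de Rham at $p$ with Hodge--Tate weights $0,k$. Theorem \ref{coh} is the comparison used in \cite[Theorem 7.2.2]{Pan26a} and \cite[Corollary 1.5]{Qiu26} to identify the Hodge--Tate weight $0$ part of the $\rho$-isotypic locally analytic completed cohomology with a Hecke eigenspace in $\ker I^1_{k-1}$. That deduction is unchanged.
\end{remark}

\end{document}
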